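# Incentive-Compatible Model Selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** A statistician predicts an agent's ideal action from her reported type and a sample of other people. Model selection can give the agent a reason to lie. We ask whether this can be repaired, exactly and in finite samples, without losing the gains from model selection. A penalized rule applied type by type becomes incentive compatible when each report is charged the gap between training error and cross-validation error. The charge can be levied as noise in the action. When every type has its own parameter, incentive-compatible estimators attain the sparse minimax rate and, under Gaussian noise, its sharp constant. In linear regression the answer is negative. With $p$ binary covariates, least squares is asymptotically minimax among incentive-compatible estimators, however slowly the sparsity $s$ grows. If truthfulness is required only at $s$-sparse coefficients, the minimax risk is of order $4^s\log(1+p/4^s)$ times the variance of one least-squares coefficient, up to a factor $s^4$. With continuous covariates and $n$ observations, consistency can require $p/n\to0$.

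## 1 Introduction

Platforms and automated advisers often choose actions for their users. A user describes herself, and the platform feeds her description into a model fitted to data on other people. When there are many possible descriptions, good prediction requires pooling most of them or ignoring most covariates. Eliaz and Spiegler (2019, 2022) showed that such model selection can make lying optimal, even when the platform's only goal is to serve the user. They called this the *model selection curse*.

Caner and Eliaz (2021) state the resulting design problem: "how can we fix the procedure - without harming its estimation properties - so as to ensure truth-telling?" Two partial answers are known. With two types and symmetric noise, penalized regression needs no repair (Eliaz and Spiegler, 2019). In large samples, a suitably tuned Lasso satisfies an asymptotic version of the incentive constraints (Caner and Eliaz, 2021). This paper treats the exact constraints in finite samples, and optimizes over all estimators.

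Our approach is related to an idea of Spiegler and Waizmann (2026). They study games in which beliefs come from models chosen by expected out-of-sample squared error, and they close the model with a fixed point. They observe that this criterion removes the selection bias behind the curse. Their criterion depends on the true means, and their players do not report their types to anyone. We turn out-of-sample error into a feasible *price* for a report.

For example, suppose a platform gives a default action to every type whose data are close to the default, and gives the other types their sample means. A user just below the cutoff would like to pose as one just above it. We add noise to each action, with variance equal to the penalized training error of the reported type minus its cross-validation error. The user's expected loss then coincides, up to a constant, with the objective that the platform's rule minimizes. She no longer wants to lie. Reports that receive the default on both folds of the data have a zero gap, so the correction is cheap when most types are alike.

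We establish that this correction works for every penalty and every noise distribution with mean zero and finite variance. Under Gaussian noise, we also find all deterministic type-by-type rules that need no correction. They are the rules that minimize their own estimate of out-of-sample error. Finally, we derive a lower bound that applies to every incentive-compatible estimator.

The applications show that the price of truthfulness depends on what is being selected. Selecting exceptional *types* costs nothing in the minimax sense. Selecting *covariates* is essentially useless if truth-telling must be optimal under every prior. If it need only be optimal under sparse priors, selection among $p$ binary covariates helps until about $\log_4p$ of them are relevant, and stops helping there.

Section 2 sets up the model, Section 3 gives the general results, and Section 4 applies them. Section 5 discusses earlier work. All proofs are in the Appendix.

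## 2 The Model

An agent has a private type $t\in T$, with distribution $\mu$. Her ideal action is $f(t)\in\mathbb R$, where $f$ is an unknown member of a class $\mathcal F$. A statistician privately observes a sample with distribution $P_f$. The agent submits a report $r\in T$.

An *estimator* $A=(A_r)_{r\in T}$ specifies an action for every report. The action is a measurable function of the report, the sample and an independent random seed. It has a finite second moment under every $f\in\mathcal F$. The expected loss of type $t$ from reporting $r$, and the estimator's *risk*, are

$$L_f(r\mid t)=\mathbb E_f\,(A_r-f(t))^2,\qquad R(A,f)=\int L_f(t\mid t)\,d\mu(t).$$

*Example 2.1 (unrelated types).* There are $N\ge2$ equally likely types and $\mathcal F=\mathbb R^T$. For each type the statistician has the same number of observations $f(t)+\varepsilon$, with i.i.d. mean-zero noise. Eliaz and Spiegler (2019) study $N=2$.

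*Example 2.2 (binary covariates).* Types are uniform on $\{-1,1\}^p$ and $f(x)=\beta'x$. The sample consists of $n$ observations from an orthogonal design, with $N(0,\sigma^2)$ noise. For instance, every type is observed equally often, as in Eliaz and Spiegler (2022). We normalize $\sigma^2/n=1$, so the sample reduces to the least-squares coefficients $Y\sim N(\beta,I_p)$. We omit the intercept. Our lower bounds hold when it equals zero, and estimating it by the sample mean adds one to the upper bounds.

**Definition 1.** An estimator is *incentive compatible (IC) on $\mathcal F$* if $L_f(t\mid t)\le L_f(r\mid t)$ for all $t,r\in T$ and $f\in\mathcal F$. It is *$\eta$-IC* if these inequalities hold with $\eta$ added to the right-hand side.

This is the notion of Eliaz and Spiegler. It says that truth-telling is optimal under every prior on $\mathcal F$.

We now describe the correction. Fix a penalty $c:\mathbb R\to[0,\infty]$, finite somewhere. A *penalized rule* $\delta$ is a measurable choice of a minimizer in

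$$W(y)=\min_a\,\{(y-a)^2+c(a)\}.$$

Given two observations $y^1,y^2$, write $\delta^k=\delta(y^k)$. The *validation gap* is the penalized training error minus the two-fold cross-validation error:

$$\begin{aligned}G(y^1,y^2)&=\tfrac12\big[W(y^1)+W(y^2)\big]-\tfrac12\big[(y^2-\delta^1)^2+(y^1-\delta^2)^2\big]\\&=\tfrac12\big[c(\delta^1)+c(\delta^2)\big]-(y^1-y^2)(\delta^1-\delta^2).\end{aligned}\tag{1}$$

Let $\varepsilon$ be a noise variable with mean zero and variance $v<\infty$.

**Definition 2.** An estimator $A$ is a *cross-validated version* of $\delta$ if for every $f\in\mathcal F$ there is a number $\bar h$, the *surcharge*, such that for every report $r$,

$$\mathbb E_fA_r=\mathbb E\,\delta(y^1),\qquad \mathbb E_fA_r^2=\mathbb E\,\delta(y^1)^2+\mathbb E\,G(y^1,y^2)+\bar h,$$

where $y^1,y^2$ are independent copies of $f(r)+\varepsilon$.

In Example 2.1, with two observations $y_r^1,y_r^2$ per type, such an estimator is easy to build. Draw a fold $K\in\{1,2\}$ and a sign $\xi$ independently and uniformly, and set

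$$A_r=\delta(y_r^K)+\xi\sqrt{G(y_r^1,y_r^2)+h_r}.\tag{2}$$

Here $h_r$ is any statistic that makes the radicand nonnegative and whose mean does not depend on $r$. One can always use the largest negative part of $G$ across types. Section 4.1 uses a much cheaper choice.

**A simple illustrative example.** Let $c(0)=0$ and $c(a)=49$ otherwise. The rule returns the default $0$ if $|y|\le7$, and returns $y$ otherwise. The noise is uniform on $\{-1,1\}$. Consider two types, with ideal actions $5$ and $9$.

The first type always receives the default and loses $25$. By posing as the second type she would lose only $16+1=17$. Thus the rule is not IC.

The validation gap of the first report is zero. The gap of the second is $49-(y^1-y^2)^2$, which is positive and has mean $47$. Under (2) with $h_r=0$, the lie costs the first type $64$, so she tells the truth. The second type loses $48$ from the truth and $81$ from lying, so she does too.

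**Discussion.** The risk counts all the noise that the statistician adds. Our positive results therefore use no money and hide no costs. Our negative results allow estimators that are randomized and nonlinear in the report. They would also survive monetary transfers, because they use only sums of pairs of incentive constraints, in which transfers cancel.

We assume that all types are sampled equally well. Otherwise even unpenalized regression can fail to be IC, for reasons unrelated to model selection (Eliaz and Spiegler, 2019).

## 3 General Results

Our first result is that the validation gap is the right price.

**Proposition 1.** *Every cross-validated version of a penalized rule is IC on $\mathcal F$, and*

$$L_f(t\mid t)=\mathbb E\,W(f(t)+\varepsilon)-v+\bar h.\tag{3}$$

The key is that the validation noise has mean zero conditional on whichever model the training fold selects. Cross-validation error therefore measures the loss of the *reported* type without bias, although the statistician does not know that type's ideal action. No symmetry of the noise is needed.

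The proposition also applies when the penalty is chosen using an independent part of the sample. The constraints then hold conditionally on that part, and hence unconditionally.

Next, we ask when no randomization is needed. If $y\sim N(\theta,1)$, Stein's (1981) formula says that $(y-\delta(y))^2+2\delta'(y)$ is an unbiased estimate of a smooth rule's out-of-sample error.

**Proposition 2.** *In Example 2.1, suppose there is one observation $y_r\sim N(f(r),1)$ per type, and $A_r=\delta(y_r)$ for some function $\delta$. The following are equivalent.*

1. *$A$ is IC on $\mathbb R^T$.*
2. *Up to a null set, $\delta$ is smooth and, for every $y$, the choice $z=y$ minimizes $(y-\delta(z))^2+2\delta'(z)$.*
3. *Up to a null set, $\delta$ is a nondecreasing solution of*

$$\delta''(y)=(y-\delta(y))\,\delta'(y).\tag{4}$$

*Every initial condition with $\delta'(0)\ge0$ gives such a solution on $\mathbb R$. It is constant, or the identity, or such that $\delta(y)-y$ is periodic and nonconstant.*

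The second condition is a fixed point. A rule determines an out-of-sample penalty $2\delta'(z)$ for each of its predictions $\delta(z)$. The rule is IC exactly when it is the optimal response to the penalty that it generates. Hard and soft thresholding fail this test. The periodic solutions are smooth staircases, and we will see that they can replace thresholding.

We conclude with a limit on all estimators. Write $\chi^2(Q,P)=\mathbb E_P(dQ/dP-1)^2$.

**Proposition 3.** *Let $A$ be $\eta$-IC on $\mathcal F$. Fix $f\in\mathcal F$ and types $t_1,\dots,t_M$ with $f(t_{k+1})-f(t_k)=d>0$. Suppose that for each $k<M$ there is a finite mixture $Q_k$ of distributions $P_g$, $g\in\mathcal F$, such that every $g$ in the mixture satisfies $g(t_k)-g(t_{k+1})\ge d'>0$, and $\chi^2(Q_k,P_f)\le\chi^2$.*

*If $\eta\le dd'$, then for all weights $\omega_0,\dots,\omega_M\ge0$, not all zero, with $\omega_0=\omega_M=0$,*

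$$\frac1M\sum_{k=1}^ML_f(t_k\mid t_k)\ \ge\ \frac{(d-\eta/d')^2\,\big(\sum_k\omega_k\big)^2}{M\sum_{k=1}^M\big[(\omega_k-\omega_{k-1})^2+\chi^2(\omega_k+\omega_{k-1})^2\big]}.\tag{5}$$

We call $t_1,\dots,t_M$ a *ladder*. Incentive compatibility forces expected actions to be ordered like ideal actions. If the data can hardly exclude a reversal of two adjacent rungs, their actions must be close on average or very noisy. Along a long ladder, the first alternative accumulates a large bias.

## 4 Applications

Throughout, $C$ denotes a universal constant that may change from line to line.

Our benchmark is the unconstrained problem of estimating $N$ normal means with unit variance, at most $s$ of which are nonzero. Its minimax total squared error is of order $s\log(eN/s)$. It equals $(2+o(1))\,s\log(N/s)$ when $s\to\infty$ and $s/N\to0$ (Donoho et al., 1992; Birgé and Massart, 2001).

### 4.1 Exceptional Types

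Consider Example 2.1 with three observations per type, arranged in vectors $y^0,y^1,y^2$. The statistician suspects that most types share an ideal action. She knows neither this action nor the number of exceptions.

For $S\subset T$ with $1\le|S|<N$, let $V_S$ be the space of functions that are constant outside $S$. Put $\psi(k)=k\log(eN/k)$. The estimator has two steps.

1. Choose $(\hat S,\tilde f)$ to minimize $\|y^0-g\|^2+33\,\psi(|S|)$ over $S$ and $g\in V_S$. Let $\hat b$ be the value of $\tilde f$ outside $\hat S$. Put $\hat k=|\hat S|$ and $\lambda^2=72\log(eN/\hat k)$.
2. Let $\delta(y)=\hat b$ if $|y-\hat b|\le\lambda$, and $\delta(y)=y$ otherwise. This is a penalized rule for $c(a)=\lambda^2\mathbf 1\{a\ne\hat b\}$. Apply (2) with $h_r=2D_r^2\,\mathbf 1\{D_r>\lambda/3\}$, where $D_r=|y_r^1-y_r^2|$.

**Proposition 4.** *This estimator is well defined and IC on $\mathbb R^T$ for every noise distribution with mean zero and finite variance. If also $\mathbb Ee^{u\varepsilon}\le e^{u^2/2}$ for all $u$, then for every $f$,*

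$$R(A,f)\le\frac CN\,\min_{S,\ g\in V_S}\big\{\|f-g\|^2+\psi(|S|)\big\}.$$

*The same bound holds for the expected fraction of reports whose action differs from $\hat b$.*

With $s$ exceptional types, the risk is at most $Cs\log(eN/s)/N$. This is the unconstrained minimax rate, and it is attained without knowledge of $s$. The noise may be asymmetric, which is the source of the curse in Eliaz and Spiegler (2019).

With Gaussian noise and a known default, even the constant is preserved, and no randomization is needed.

**Proposition 5.** *In the setting of Proposition 2, let $\delta$ solve (4) with $\delta(0)=0$ and $\delta'(0)=\kappa\in(0,1)$. The estimator $A_r=\delta(y_r)$ is IC on $\mathbb R^T$, and for every $f$,*

$$R(A,f)\le2\kappa+\frac1N\sum_t\min\Big\{f(t)^2,\ \big(1+\sqrt{2\log(1/\kappa)}\big)^2\Big\}.$$

Take $\kappa=s/N$. If $f$ has at most $s$ nonzero values and $s/N\to0$, then $N\,R(A,f)\le(2+o(1))\,s\log(N/s)$. Thus incentive compatibility has no first-order minimax cost.

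### 4.2 Binary Covariates

Now consider Example 2.2. Let $\mathcal F_s$ be the set of $\beta$ with at most $s$ nonzero entries. Least squares, $A_r=r'Y$, is IC and has risk $p$. Without incentive constraints, the minimax risk on $\mathcal F_s$ is of order $s\log(ep/s)$.

*All priors*

**Proposition 6.** *If $A$ is IC on $\mathbb R^p$, then for $1\le s\le p$,*

$$\sup_{\beta\in\mathcal F_s}R(A,\beta)\ge\max\Big\{\frac pe,\ \big(1-3\cdot2^{-s/2}\big)(p-s+1)\Big\}.$$

*If $A$ is only $(p/2)$-IC on $\mathbb R^p$, then $\sup_{\beta\in\mathcal F_1}R(A,\beta)\ge p/(16e)$.*

Even with a single relevant covariate, no IC estimator improves on least squares by more than a factor $e$. Suppose $p\to\infty$ and $s\to\infty$, however slowly. Applying the bound with $\min\{s,\lfloor\sqrt p\rfloor\}$ in place of $s$ shows that the minimax risk under IC is $(1-o(1))p$. The curse is therefore not a defect of particular penalties.

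The last statement shows that this conclusion does not hinge on exact constraints. An estimator that improves on the order of the least-squares risk must offer a gain of order $p$ from lying at some $\beta$.

*Sparse priors*

The proof of Proposition 6 uses agents who believe that many covariates matter. Suppose instead that the agent shares the statistician's belief in sparsity. Define

$$R^*(p,s)=\inf_{A\text{ IC on }\mathcal F_s}\ \sup_{\beta\in\mathcal F_s}R(A,\beta).$$

**Proposition 7.** *For $2\le s\le p/2$,*

$$\frac{4^s}{32}\log\Big(1+\frac p{4^s}\Big)\le R^*(p,s)\le C\min\{p,\ s^34^s\log p\}.$$

*The two bounds differ by a factor of at most $Cs^4$.*

Covariate selection is now possible, but its risk is exponential in $s$ rather than linear. For bounded $s$, the risk has the unconstrained order $\log p$. If $s\le(1-\gamma)\log_4p$ for a fixed $\gamma>0$, then $R^*/p\to0$. If $s\ge\log_4p$, then $R^*$ is of order $p$.

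The intuition is that $s$ coefficients generate up to $2^s$ ideal actions. The estimator must be nearly flat around each of them, or else it would have to track every possible small coefficient. Our construction uses one fold to partition the action line so that all estimated ideal actions lie far from the cell boundaries. This requires cells of width about $2^s$, up to factors polynomial in $s$ and $\log p$. The other two folds price the reports by Proposition 1.

We do not determine the polynomial factor in $s$, and we do not claim that this estimator is computationally efficient.

### 4.3 Continuous Covariates

Finally, consider a random design of the kind studied by Caner and Eliaz (2021). Let $\mu$ be uniform on the sphere of radius $\sqrt p$ in $\mathbb R^p$, so that each covariate has unit variance. Let $f(x)=\beta'x$. The statistician observes $n$ independent pairs $(X_i,\ \beta'X_i+\varepsilon_i)$, where $X_i\sim\mu$ and $\varepsilon_i\sim N(0,\sigma^2)$ are independent. We allow $p>n$.

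**Proposition 8.** *Let $2\le s\le p$, and let $A$ be IC on $\mathcal F_s$. At every $\beta$ with $k$ nonzero entries, $1\le k<s$,*

$$R(A,\beta)\ge\left(\frac1{\|\beta\|^2}+\frac n{\sigma^2(p-k)}\right)^{-1}.$$

This bound holds at each such $\beta$, and not merely in the worst case. Hold $\|\beta\|$ and $\sigma$ fixed, with $k\le p/2$. An exactly IC estimator can then be consistent only if $p/n\to0$. If $p/n\to\infty$, it is asymptotically no better than the constant action zero, whose risk is $\|\beta\|^2$. In this environment, the asymptotic relaxation adopted by Caner and Eliaz cannot be replaced by the exact constraints.

## 5 Related Literature

The closest papers are Eliaz and Spiegler (2019, 2022) and Caner and Eliaz (2021), which ask when given penalized regressions are IC. To our knowledge, neither an exactly IC estimator with the sparse minimax rate nor a lower bound on the risk of all IC estimators was previously available.

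From Spiegler and Waizmann (2026) we take the idea that out-of-sample squared error can neutralize selection bias (their Proposition 4). Their equilibrium, like the second condition in our Proposition 2, is a fixed point. Their unbiasedness result rests on symmetric noise and on a criterion that involves the true means. Ours rests on an independent validation fold. Choosing a partition on held-out data, as we do in Section 4, is also the "honesty" of Athey and Imbens (2016).

Proposition 1 is a scheme in the spirit of Groves (1973): it aligns the agent's objective with the one that the rule optimizes. Babaioff, Kleinberg and Slivkins (2015) use payments that are correct only in expectation. Variance serves as a substitute for money in Goltsman et al. (2009) and Kováč and Mylovanov (2009). Chen, Zhu and Kandasamy (2023) add noise to discipline agents who share data. What is new here is that cross-validation supplies the payment when the agent's preferences depend on an unknown regression function.

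Our lower bounds use the inequality of Hammersley (1950) and Chapman and Robbins (1951). Ben-Haim and Eldar (2010) and Derumigny and Schmidt-Hieber (2023) use such inequalities to show that small bias forces large variance in sparse models. We impose no restriction on bias; the restrictions come from the ordering of types.

Several other tools are borrowed. The first step of Section 4.1 and its analysis follow Birgé and Massart (2001). Splitting a Gaussian observation by adding noise is standard (Rasines and Young, 2023). Rounding to a shifted grid is used for stability by Impagliazzo et al. (2022). Equation (4) turns out to describe an oscillator with the potential of Toda (1967).

Definition 1 can also be read as envy-freeness of personalized predictions (Balcan et al., 2019; Suriyakumar, Ghassemi and Ustun, 2022). It differs from strategyproof regression, where agents manipulate the training labels (e.g., Huang et al., 2026).

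## A Proofs

We use two elementary facts repeatedly. First, add the constraint that $t$ does not gain from reporting $r$ to the reverse constraint. For an $\eta$-IC estimator and $g\in\mathcal F$, this gives

$$\big(g(t)-g(r)\big)\big(\mathbb E_gA_t-\mathbb E_gA_r\big)\ge-\eta.\tag{6}$$

Second, the Cauchy–Schwarz inequality gives the Hammersley–Chapman–Robbins bound

$$(\mathbb E_QD-\mathbb E_PD)^2\le\chi^2(Q,P)\operatorname{Var}_PD.\tag{7}$$

### A.1 Proof of Proposition 1

Both $W(y)$ and $\delta(y)^2$ grow at most quadratically in $y$, so all expectations below are finite. Put $\theta=f(t)$, $\theta'=f(r)$ and $a=\delta(\theta'+\varepsilon)$. By Definition 2,

$$L_f(r\mid t)=\mathbb E(a-\theta)^2+\mathbb EG+\bar h.$$

The validation noise is independent of the training fold and has mean zero. The expected cross-validation error is therefore $\mathbb E(a-\theta')^2+v$, and

$$\mathbb EG=\mathbb E\big[(\theta'+\varepsilon-a)^2+c(a)\big]-\mathbb E(a-\theta')^2-v.$$

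Expanding squares gives

$$(a-\theta)^2+(\theta'+\varepsilon-a)^2-(a-\theta')^2=(\theta+\varepsilon-a)^2+2\varepsilon(\theta'-\theta).$$

The last term has mean zero. Hence

$$L_f(r\mid t)=\mathbb E\big[(\theta+\varepsilon-a)^2+c(a)\big]-v+\bar h.$$

For each $\varepsilon$, the bracket is at least $W(\theta+\varepsilon)$, with equality when $r=t$. This proves IC and (3). ∎

### A.2 Proof of Proposition 2

*The solutions of (4).* Every solution satisfies $\delta'(y)=\delta'(0)\exp\int_0^y(z-\delta(z))\,dz$. Thus $\delta'$ is identically zero or has a constant strict sign.

If $\delta'>0$, put $u=\delta-y$ and $\phi=\log\delta'$. Equation (4) becomes $u'=e^\phi-1$ and $\phi'=-u$. This system conserves

$$\mathcal E=\tfrac12u^2+e^\phi-1-\phi.\tag{8}$$

The function $\mathcal E$ is strictly convex and coercive, with minimum zero at the origin, which is the only rest point. Its other level sets are closed curves. Hence solutions exist on $\mathbb R$, and they are either the identity or have $u$ periodic and nonconstant. In particular, $u$, $\delta'$ and $\delta''$ are bounded.

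*(2) is equivalent to (3).* The first-order condition at $z=y$ is (4). Given (4), the derivative of $(y-\delta(z))^2+2\delta'(z)$ with respect to $z$ equals $2\delta'(z)(z-y)$. So $z=y$ is a minimizer if and only if $\delta'\ge0$.

*(3) implies (1).* Constant rules are IC. Otherwise, let $y\sim N(\theta',1)$. Gaussian integration by parts gives $\mathbb E\delta''(y)=\mathbb E[(y-\theta')\delta'(y)]$. Together with (4), this yields $\mathbb E[(\delta(y)-\theta')\delta'(y)]=0$. Consequently,

$$\frac{\partial}{\partial\theta'}\,\mathbb E(\delta(y)-\theta)^2=2(\theta'-\theta)\,\mathbb E\delta'(y),$$

and the loss is minimized at $\theta'=\theta$.

*(1) implies (3).* Let $\mathcal G$ be the space of functions $g$ with $\int|g(y)|e^{a|y|-y^2/2}dy<\infty$ for all $a$. It contains $\delta$ and $\delta^2$, because second moments are finite under every $f$. It is closed under multiplication by $y$ and, by Fubini's theorem, under taking primitives.

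For $g\in\mathcal G$, let $\bar g(\theta)$ be the mean of $g$ under $N(\theta,1)$. Then $\bar g$ is smooth and $\theta\bar g=\overline{yg}-\bar g'$. The transform of a primitive of $g$ is a primitive of $\bar g$. By uniqueness of Laplace transforms, $\bar g$ determines $g$ almost everywhere.

IC says that $\overline{\delta^2}(\theta')-2\theta\bar\delta(\theta')$ is minimized at $\theta'=\theta$. Hence $(\overline{\delta^2})'=2\theta\bar\delta'$. Let $\Delta$ be a primitive of $\delta$. Integrating, we get for some constant $C_0$

$$\overline{\delta^2}=2\theta\bar\delta-2\bar\Delta+C_0=2\overline{y\delta}-2\bar\delta'-2\bar\Delta+C_0.$$

Thus $2\bar\delta'=\bar g$, where $g=2y\delta-\delta^2-2\Delta+C_0\in\mathcal G$. It follows that $2\delta$ agrees almost everywhere with a primitive of $g$. This version is continuous and satisfies

$$2\delta'=2y\delta-\delta^2-2\Delta+C_0,$$

so it is smooth. Differentiating gives (4). By (6), $\bar\delta$ is nondecreasing, which rules out $\delta'<0$. ∎

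### A.3 Proof of Proposition 3

Let $b_k$ and $\sigma_k$ be the bias and standard deviation of $A_{t_k}$ under $f$. Then $L_f(t_k\mid t_k)=b_k^2+\sigma_k^2$.

Put $D_k=A_{t_{k+1}}-A_{t_k}$. By (6), $\mathbb E_{Q_k}D_k\le\eta/d'$. Also, $\mathbb E_fD_k=d+b_{k+1}-b_k$, and the standard deviation of $D_k$ under $f$ is at most $\sigma_k+\sigma_{k+1}$. By (7),

$$d-\eta/d'\le b_k-b_{k+1}+\chi\,(\sigma_k+\sigma_{k+1}).$$

Multiply by $\omega_k$ and sum over $k<M$:

$$(d-\eta/d')\sum_k\omega_k\le\sum_{k=1}^M\big[b_k(\omega_k-\omega_{k-1})+\sigma_k\,\chi\,(\omega_k+\omega_{k-1})\big].$$

The left-hand side is nonnegative, so the Cauchy–Schwarz inequality gives (5). ∎

### A.4 Proof of Proposition 4

*Feasibility and incentives.* Condition on $y^0$, and drop the subscript $r$. By (1), there are three cases.

- If both observations are within $\lambda$ of $\hat b$, then $G=0$.
- If neither is, then $G=\lambda^2-D^2$.
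- If exactly one is, then $|\delta^1-\delta^2|\le\lambda+D$, so $G\ge\lambda^2/2-\lambda D-D^2$.

In every case, $G\ge0$ when $D\le\lambda/3$, and $G\ge-\frac32D^2$ always. Hence $G+h\ge0$.

The distribution of $D$ is the same for all reports, so Proposition 1 applies conditionally on $y^0$. Unconditional second moments are finite, since $\lambda$ is bounded and $|\hat b|\le\|y^0\|$. This proves IC.

*Risk given the first step.* Assume the sub-Gaussian bound. Then $\mathbb P(D>z)\le2e^{-z^2/4}$, and so

$$\bar h\le2e^{-\lambda^2/72}\,\mathbb E\big[D^2e^{D^2/8}\big]\le C\hat k/N.$$

Since $W(y)=\min\{(y-\hat b)^2,\lambda^2\}$, equation (3) bounds the conditional loss of type $t$ by $\min\{(f(t)-\hat b)^2,\lambda^2\}+\bar h$. Use the first entry of the minimum outside $\hat S$ and the second on $\hat S$. The total conditional loss is then at most

$$C\big(\|\tilde f-f\|^2+\psi(\hat k)\big).\tag{9}$$

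A type with $|f(t)-\hat b|\le\lambda/2$ receives $\hat b$ unless one of its two noise terms exceeds $\lambda/6$ in absolute value. This has probability at most $4e^{-\lambda^2/72}\le4\hat k/N$. The number of remaining types is at most $\hat k+4\|\tilde f-f\|^2/\lambda^2$. So (9) also bounds the conditional expected number of actions that differ from $\hat b$.

*The first step.* Fix $S$ of size $k$ and $g\in V_S$. Let $e=y^0-f$, and let $\Pi_{S'}$ be the orthogonal projection onto $V_S+V_{S'}$. Its rank is at most $k+|S'|+1$. Optimality of $\tilde f$ gives

$$\|\tilde f-f\|^2+33\psi(\hat k)\le\|g-f\|^2+33\psi(k)+2\langle e,\tilde f-g\rangle.$$

Moreover,

$$2\langle e,\tilde f-g\rangle\le4\|\Pi_{\hat S}e\|^2+\tfrac12\|\tilde f-f\|^2+\tfrac12\|g-f\|^2.$$

For a projection $\Pi$ of rank $m$ and an independent standard normal vector $Z$,

$$\mathbb Ee^{\|\Pi e\|^2/4}=\mathbb Ee^{\langle\Pi Z,e\rangle/\sqrt2}\le\mathbb Ee^{\|\Pi Z\|^2/4}=2^{m/2}.$$

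Since $\binom Nj\le e^{\psi(j)}$ and $\psi(j)\ge j$, Jensen's inequality gives

$$\mathbb E\max_{S'}\Big[\tfrac14\|\Pi_{S'}e\|^2-2\psi(|S'|)\Big]\le\log\sum_{j\ge1}2^{(k+j+1)/2}\exp(-j)\le k.$$

Thus $4\mathbb E\|\Pi_{\hat S}e\|^2\le32\,\mathbb E\psi(\hat k)+16k$. Combining these inequalities,

$$\tfrac12\mathbb E\|\tilde f-f\|^2+\mathbb E\psi(\hat k)\le\tfrac32\|g-f\|^2+49\psi(k).$$

Taking expectations in (9) completes the proof. ∎

### A.5 Proof of Proposition 5

IC follows from Proposition 2. The conserved quantity (8) equals $\kappa-1-\log\kappa\le\log(1/\kappa)$. Hence $|u|\le\sqrt{2\log(1/\kappa)}$ everywhere. For $y\sim N(\theta,1)$, Minkowski's inequality gives

$$\mathbb E(\delta(y)-\theta)^2\le\big(1+\sqrt{2\log(1/\kappa)}\big)^2.$$

Next, let $U=u^2+2\delta'$. By (4), $U'=-2u$ and $U''=2(1-\delta')\le2$. Since $U(0)=2\kappa$ and $U'(0)=0$, we have $U(y)\le2\kappa+y^2$. Gaussian integration by parts gives

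$$\mathbb E(\delta(y)-\theta)^2=\mathbb EU(y)-1\le2\kappa+\theta^2.$$

Take the smaller bound for each type and average. ∎

### A.6 Proof of Proposition 6

*Ladders.* Fix $1\le m\le p$ and $d>0$. Let $\beta_j=2^{j-2}d$ for $j\le m$, and $\beta_j=0$ otherwise. On $\{-1,1\}^m$, the sum $\sum_{j\le m}\beta_jx_j$ takes $M=2^m$ distinct values, equally spaced at distance $d$. List the points in increasing order of this sum as $u_1,\dots,u_M$.

For $w\in\{-1,1\}^{p-m}$, define the ladder

$$t_k=\big(u_k,\ (-1)^kw\big),\qquad k=1,\dots,M.$$

As $w$ varies, these ladders partition $T$. A lower bound from (5) that holds for all of them is therefore a lower bound on $R(A,\beta)$.

*Reversals.* Let $z=t_{k+1}-t_k$. Adjacent rungs differ in at least $p-m+1$ coordinates, so $\|z\|^2\ge4(p-m+1)$. The vector $\tilde\beta=\beta-(d+d')z/\|z\|^2$ satisfies $\tilde\beta'z=-d'$.

Take $Q_k=P_{\tilde\beta}$. Since $\chi^2(P_{\tilde\beta},P_\beta)=e^{\|\tilde\beta-\beta\|^2}-1$, we may use

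$$\chi^2=\exp\Big(\frac{(d+d')^2}{4(p-m+1)}\Big)-1.$$

With $\omega_1=\dots=\omega_{M-1}=1$, inequality (5) becomes

$$R(A,\beta)\ge\frac{(M-1)^2(d-\eta/d')^2}{M\,[2+(4M-6)\chi^2]}.\tag{10}$$

*One coefficient.* For $m=1$, the right-hand side is $\frac14(d-\eta/d')^2e^{-(d+d')^2/(4p)}$. If $\eta=0$, take $d^2=4p$ and let $d'\downarrow0$ to obtain $p/e$. If $\eta=p/2$, take $d=d'=\sqrt p$ to obtain $p/(16e)$.

*Several coefficients.* Let $\eta=0$, $m=s$, $\rho=2^{-s/2}$ and $d^2=4(p-s+1)\rho$. Let $d'\downarrow0$. Then $\chi^2\to e^\rho-1\le\rho+\rho^2$ and $1/M=\rho^2$. By (10),

$$R(A,\beta)\ge\frac{(1-\rho^2)^2}{1+3\rho/2}\,(p-s+1)\ge(1-3\rho)(p-s+1).$$ ∎

### A.7 Proof of Proposition 7

**Lower bound.** Use the ladders of A.6 with $m=s-1$, so that $M=2^{s-1}$. Put $p_0=p-s+1\ge p/2$, and fix $a>d/2$.

To form $Q_k$, choose $j$ uniformly among the last $p_0$ coordinates and replace $\beta_j=0$ by $a\,(t_k)_j$. The resulting vectors lie in $\mathcal F_s$. They reverse $t_k$ and $t_{k+1}$ by $d'=2a-d>0$. Since different coordinates of $Y$ are independent, $\chi^2(Q_k,P_\beta)=(e^{a^2}-1)/p_0$.

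Take $\omega_k=\min\{k,M-k\}$. Then $\sum_k\omega_k=M^2/4$, $|\omega_k-\omega_{k-1}|=1$ and $\omega_k+\omega_{k-1}\le M$. By (5),

$$R(A,\beta)\ge\frac{d^2M^2}{16(1+\chi^2M^2)}.$$

Choose $d^2/4=\log(1+p_0/M^2)$ and let $a\downarrow d/2$. Then $\chi^2M^2\to1$, and

$$R(A,\beta)\ge\frac{M^2}8\log\Big(1+\frac{p_0}{M^2}\Big)\ge\frac{4^s}{32}\log\Big(1+\frac p{4^s}\Big).$$

**Upper bound.** Least squares gives $R^*\le p$. We construct an estimator that gives the other bound.

*Step 1: three folds.* Draw independent $Z^0,Z^1,Z^2\sim N(0,3I_p)$, with average $\bar Z$. Set $Y^i=Y+Z^i-\bar Z$. The three vectors $Y^i$ are independent and distributed as $N(\beta,3I_p)$. Also draw independent $\zeta^1,\zeta^2\sim N(0,3)$. Put

$$\lambda^2=36s\log(3p),\qquad\ell=2^{s+4}s\lambda.$$

*Step 2: a partition.* Let $\hat S$ index the $s$ largest values of $|Y_j^0|$, and put $\tau(x)=\sum_{j\in\hat S}x_jY_j^0$. The function $\tau$ takes at most $2^s$ values. Modulo $\ell$, they leave an open arc of length at least $16s\lambda$ empty. Let $o$ be the midpoint of a longest such arc. Every $\tau(x)$ is then at distance at least $8s\lambda$ from the cut points $o+\ell\mathbb Z$.

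Let $\delta$ round to the nearest point of $o+\ell/2+\ell\mathbb Z$. It is constant between consecutive cut points. It is a penalized rule, with $c=0$ on this grid and $c=\infty$ elsewhere, and $W\le\ell^2/4$.

*Step 3: accounting for omitted covariates.* For a report $x$ and a set $V\subset\hat S^c$ with $|V|\le s$, define

$$U^i_{x,V}=\sum_{j\in\hat S\cup V}x_jY_j^i+\sqrt{s-|V|}\;\zeta^i,\qquad i=1,2.$$

Given $Y^0$, these two variables are independent and normal, with mean $\sum_{j\in\hat S\cup V}x_j\beta_j$ and variance $6s$.

For a function $F$ of such sets $V$, put

$$\mathcal MF=\sum_{B\subset\hat S^c,\ |B|\le s}\ \sum_{V\subset B}(-1)^{|B\setminus V|}F(V).$$

This sum has at most $J=(3p)^s$ terms. Suppose $F(V)$ depends only on $V\cap S'$, where $S'\subset\hat S^c$ and $|S'|\le s$. The inner sum then vanishes unless $B\subset S'$, and Möbius inversion gives $\mathcal MF=F(S')$. In particular, $\mathcal M$ preserves constants.

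Define

$$m_x=\mathcal M\Big[\tfrac12\textstyle\sum_i\delta(U^i_{x,V})\Big],\qquad q_x=\mathcal M\Big[\tfrac12\textstyle\sum_i\delta(U^i_{x,V})^2+G(U^1_{x,V},U^2_{x,V})\Big].$$

Let $H=\max_x(m_x^2-q_x)_+$. With an independent uniform sign $\xi$, set

$$A_x=m_x+\xi\sqrt{q_x+H-m_x^2}.$$

All these variables have finite moments, because $|\delta(y)-y|\le\ell/2$.

*Step 4: incentives.* Fix $\beta\in\mathcal F_s$, condition on $Y^0$, and let $S'=\operatorname{supp}(\beta)\setminus\hat S$. The distribution of $(U^1_{x,V},U^2_{x,V})$ depends on $V$ only through $V\cap S'$. At $V=S'$, the two variables are independent $N(\beta'x,6s)$.

The conditional first and second moments of $A_x$ are those of Definition 2, by the property of $\mathcal M$ just noted. The noise is $N(0,6s)$ and the surcharge is $\mathbb E[H\mid Y^0]$, which does not depend on the report. By Proposition 1, $A$ is IC on $\mathcal F_s$, and

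$$R(A,\beta)\le\ell^2/4+\mathbb EH.\tag{11}$$

*Step 5: the surcharge.* Let $\Lambda$ be the largest of the $3p+2$ variables $|Y_j^i-\beta_j|$ and $|\zeta^i|$.

If $j\notin\hat S$ and $\beta_j\ne0$, then $\hat S$ contains an index with a zero coefficient. Hence $|Y_j^0|\le\Lambda$. It follows that $|\beta_j|\le2\Lambda$ for all $j\notin\hat S$. For all $x$, $V$ and $i$, we obtain

$$|U^i_{x,V}-\tau(x)|\le2s\Lambda+3s\Lambda+\sqrt s\,\Lambda\le6s\Lambda.$$

If $\Lambda\le\lambda$, every $U^i_{x,V}$ lies in the same cell as $\tau(x)$. All the gaps $G$ then vanish by (1). Thus $m_x=\delta(\tau(x))$, $q_x=m_x^2$ and $H=0$.

If $\Lambda>\lambda$, put $\Gamma=\ell\Lambda/\lambda$, so that $\Gamma\ge6s\Lambda+\ell/2$. Both $U^i_{x,V}$ and $\delta(U^i_{x,V})$ lie within $\Gamma$ of $\tau(x)$. By (1), $|G|\le4\Gamma^2$. Since $\mathcal M$ is linear and preserves constants,

$$m_x^2-q_x=(m_x-\tau(x))^2-\mathcal M\Big[\tfrac12\textstyle\sum_i\big(\delta(U^i_{x,V})-\tau(x)\big)^2+G\Big]\le J^2\Gamma^2+5J\Gamma^2.$$

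Hence $H\le6J^2\Gamma^2$.

For $\zeta\sim N(0,3)$, we have $\mathbb E[\zeta^2e^{\zeta^2/12}]=3\cdot2^{3/2}<9$. Therefore

$$\mathbb E\big[\Lambda^2\mathbf 1\{\Lambda>\lambda\}\big]\le9(3p+2)e^{-\lambda^2/12}=9(3p+2)(3p)^{-3s}\le9/J^2.$$

It follows that $\mathbb EH\le54\,\ell^2/\lambda^2\le\ell^2$. By (11), $R(A,\beta)\le2\ell^2\le Cs^34^s\log p$.

**Comparison of the bounds.** If $4^s\ge p$, concavity gives $4^s\log(1+p/4^s)\ge p\log2$. If $4^s<p$, then

$$\log p\le s\log4+\log(1+p/4^s)\le3s\log(1+p/4^s).$$

In both cases the ratio of the two bounds is at most $Cs^4$. ∎

### A.8 Proof of Proposition 8

Assume $R(A,\beta)<\infty$, and define the statistic $\hat\beta=\int xA_x\,d\mu(x)$. The coordinate functions are orthonormal in $L^2(\mu)$. By Bessel's inequality,

$$R(A,\beta)\ge\mathbb E_\beta\|\hat\beta-\beta\|^2.\tag{12}$$

Fix $j$ with $\beta_j=0$. For a real number $a$, let $\gamma=\beta+ae_j\in\mathcal F_s$, where $e_j$ is the $j$th unit vector. Then

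$$\chi^2(P_\gamma,P_\beta)=\big(\mathbb E\,e^{a^2X_{1j}^2/\sigma^2}\big)^n-1=\frac{na^2}{\sigma^2}+O(a^4)\quad\text{as }a\to0.$$

This quantity is finite for every $a$. By Cauchy–Schwarz, $\mathbb E_\gamma|A_x|$ is square integrable in $x$, which justifies the use of Fubini's theorem below.

Put $m(x)=\mathbb E_\gamma A_x$. For each $\theta$, take the smallest interval containing the values of $m$ on $\{x:\gamma'x=\theta\}$. By (6), these intervals have disjoint interiors, so all but countably many are single points. Since $\gamma'x$ has no atoms, $m(x)$ is almost everywhere a function of $\gamma'x$.

If $z\perp\gamma$, reflection in the hyperplane orthogonal to $z$ preserves $\mu$ and $\gamma'x$, and changes the sign of $z'x$. Therefore

$$\mathbb E_\gamma[z'\hat\beta]=\int(z'x)\,m(x)\,d\mu(x)=0\quad\text{for all }z\perp\gamma.$$

The case $a=0$ shows that $\mathbb E_\beta\hat\beta=\alpha\beta$ for some number $\alpha$.

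For $a\ne0$, take $z=e_j-a\beta/\|\beta\|^2$, which is orthogonal to $\gamma$. Then $\mathbb E_\gamma[z'\hat\beta]=0$ and $\mathbb E_\beta[z'\hat\beta]=-a\alpha$. Apply (7), divide by $a^2$, and let $a\to0$. This gives

$$\operatorname{Var}_\beta(\hat\beta_j)\ge\alpha^2\sigma^2/n.$$

There are $p-k$ such coordinates $j$. By (12),

$$R(A,\beta)\ge(1-\alpha)^2\|\beta\|^2+\alpha^2(p-k)\sigma^2/n.$$

Minimizing over $\alpha$ yields the stated bound. ∎
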